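\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\rank}{rank}

\title{Why do cone graphs decide the infinitesimal rigidity\\ of planar rod configurations?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}

In this article, we give a short proof of a theorem of Lundqvist, Stokes and \"Ohman: a sufficiently generic rod configuration in the plane is infinitesimally rigid exactly when its cone graph is generically rigid. The original proof constructs a special maximally independent subgraph of the cone graph and studies it through two case analyses. We instead split the configuration into its maximal rigid parts and observe that their ranks add up.

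The proof is self-contained and uses only elementary linear algebra. It also applies to flexible configurations, where it shows that the cone graph gives the correct number of degrees of freedom.

\section{Introduction}

The idea of testing rigidity by counting constraints goes back at least to Maxwell \cite{Maxwell}. Pollaczek-Geiringer and Laman showed that counting settles the question for generic frameworks of graphs in the plane \cite{PolGei,Laman}. A rod configuration consists of straight rigid rods pinned together at points. Since the pins on a rod are collinear, the generic theory does not apply to it directly.

Tay and Whiteley conjectured that such collinearities cost no rigidity when each pin joins two bodies \cite{TayWhi}. This is the planar case of their molecular conjecture. It was proved by Jackson and Jord\'an \cite{JacJor08}, and Katoh and Tanigawa later settled all dimensions \cite{KatTan}. Whiteley allowed any number of bodies at a pin, provided that the constraints are independent \cite{Whiteley89}. His method replaces each rod by a cone over its pins and counts point--line incidences.

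Lundqvist, Stokes and \"Ohman removed the independence assumption for realizations that they call regular \cite{LSO}. Their main result, Theorem \ref{Main} below, says that such a realization is infinitesimally rigid if and only if the graph formed by the cones is generically rigid. To prove it, they build a maximally independent subgraph of this graph, one rod at a time. One case analysis shows that the subgraph is maximal, and another shows that its incidences satisfy Whiteley's count. The argument also relies on the Geiringer--Laman theorem and on Whiteley's theorem on string configurations. We know of no other proof.

In this article we prove the theorem without constructing a subgraph and without using either of those theorems. Regularity forces every minimal dependent set of incidences to be rigid, so the rank of the configuration is the sum of the ranks of its maximal rigid parts. These parts already have the largest possible rank, so moving the vertices to generic position cannot increase the total.

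The pattern of this argument is classical. For generic graphs, the facts that circuits are rigid and that rigid subgraphs can be glued give the standard proof of the rank formula of Lov\'asz and Yemini \cite{LovYem}; see also \cite{GraSerSer,JacJor05}. Our contribution is to apply it to incidences, in the given non-generic position. The cones and the incidence count are Whiteley's, and the notion of regularity comes from \cite{LSO}.

\section{Preliminaries}

For $w=(w_1,w_2)\in\mathbb{R}^2$, write $w^\perp=(-w_2,w_1)$. A \textit{framework} $(G,\sigma)$ is a graph $G=(V,E)$, possibly with parallel edges, together with a map $\sigma:V\to\mathbb{R}^2$. Its \textit{infinitesimal motions} are the maps $m:V\to\mathbb{R}^2$ such that
\[
(\sigma(u)-\sigma(v))\cdot(m(u)-m(v))=0\qquad\text{for all } uv\in E.
\]
The matrix of this linear system is the \textit{rigidity matrix} $R(G,\sigma)$. The motions $m=a\sigma^\perp+b$, with $a\in\mathbb{R}$ and $b\in\mathbb{R}^2$, are \textit{trivial}, and the framework is \textit{infinitesimally rigid} if it has no others. If $\sigma$ is injective and $|V|\geq 2$, the trivial motions form a space of dimension three. In that case
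\begin{equation}\label{graphbound}
\rank R(G,\sigma)\leq 2|V|-3,
\end{equation}
with equality exactly when the framework is infinitesimally rigid.

We call $\sigma$ \textit{generic} if its coordinates are algebraically independent over $\mathbb{Q}$. The minors of $R(G,\sigma)$ are integer polynomials in these coordinates, so every generic $\sigma$ maximizes the rank. The graph $G$ is \textit{rigid} if its generic frameworks are infinitesimally rigid.

\subsection{Incidence geometries and string configurations}

An \textit{incidence geometry} $S=(P,L,I)$ consists of finite nonempty sets $P$ of points and $L$ of lines, and a set $I\subseteq P\times L$ of incidences in which every point and every line occurs. We do not need $S$ to be connected. For $J\subseteq I$, let $P(J)$ and $L(J)$ be the sets of points and lines occurring in $J$, and put
\[
\beta(J)=|L(J)|+2|P(J)|-3 .
\]

A \textit{linear realization} $\rho$ of $S$ gives each point $p$ a position $\rho(p)\in\mathbb{R}^2$, and each line $\ell$ a normal vector $n_\ell=(f_\ell,1)$ and a number $h_\ell$, so that
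\begin{equation}\label{incidence}
n_\ell\cdot\rho(p)+h_\ell=0\qquad\text{for all }(p,\ell)\in I.
\end{equation}
It is \textit{proper} if no two points have the same position. With the normals held fixed, (\ref{incidence}) is a linear system in the positions and the numbers $h_\ell$. Its matrix is the \textit{concurrence geometry matrix} $M(S,\rho)$, which has one row for each incidence. We write $r(J)$ for the rank of the rows indexed by $J$, and call $J$ \textit{dependent} if $r(J)<|J|$.

A \textit{redrawing} of $J$ is a map $z:P(J)\to\mathbb{R}^2$ such that $n_\ell\cdot z(p)=n_\ell\cdot z(q)$ whenever $(p,\ell),(q,\ell)\in J$. The redrawings are the solutions of the equations indexed by $J$ after the $h_\ell$ have been eliminated. They therefore form a space of dimension $|L(J)|+2|P(J)|-r(J)$. The redrawings $z=a\rho+b$, with $a\in\mathbb{R}$ and $b\in\mathbb{R}^2$, are \textit{trivial}. If $\rho$ is proper and $|P(J)|\geq2$, they form a space of dimension three, so
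\begin{equation}\label{bound}
r(J)\leq\beta(J),
\end{equation}
with equality exactly when every redrawing of $J$ is trivial. We call $J$ \textit{stiff} if $|P(J)|\geq 2$ and equality holds.

A set of incidences is \textit{sharply independent} if $|J|\leq\beta(J)$ for each of its subsets $J$ with $|P(J)|\geq2$. The realization $\rho$ is \textit{regular} if no sharply independent set is dependent.

\begin{remark}
The restriction $|P(J)|\geq 2$ is left implicit in the first version of \cite{LSO}. Without it, a single incidence would already violate the count.
\end{remark}

A \textit{string configuration} realizing $S$ is a framework $(H,\rho)$, where $\rho$ is a linear realization of $S$ and $H$ is a graph on $P$ obtained by choosing, for each line, a tree spanning the points of that line. It is proper or regular if $\rho$ is. The next lemma is the well-known correspondence between motions and parallel redrawings, see \cite{Crapo,Whiteley89}. We include its proof.

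\begin{lemma}\label{Turn}
If $(H,\rho)$ is a proper string configuration realizing $S=(P,L,I)$, then $\rank R(H,\rho)=r(I)-|L|$.
\end{lemma}

\begin{proof}
Let $uv$ be an edge of the tree of $\ell$. Then $\rho(u)-\rho(v)=t\,n_\ell^\perp$ for some $t\neq0$, so every $z:P\to\mathbb{R}^2$ satisfies
\[
(\rho(u)-\rho(v))\cdot(z(u)^\perp-z(v)^\perp)=t\,n_\ell\cdot(z(u)-z(v)).
\]
Since the trees are connected, $z^\perp$ is an infinitesimal motion if and only if $z$ is a redrawing of $I$. Comparing dimensions gives $2|P|-\rank R(H,\rho)=|L|+2|P|-r(I)$.
\end{proof}

\subsection{Cone geometries and cone graphs}

The \textit{cone incidence geometry} $S^C=(P^C,L^C,I^C)$ is obtained from $S$ by adding a point $c_\ell$ for each $\ell\in L$, and a line $\langle c_\ell,p\rangle$, incident with just $c_\ell$ and $p$, for each $(p,\ell)\in I$. It models the rod configuration, the cone over each line playing the role of a rigid rod.

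The \textit{cone} $C_\ell\subseteq I^C$ is the set of all incidences on $\ell$ and on the lines $\langle c_\ell,p\rangle$. The cones partition $I^C$, and each line of $S^C$ occurs in exactly one of them. For $K\subseteq L$ we put $C_K=\bigcup_{\ell\in K}C_\ell$.

A \textit{cone graph} $G$ of $S$ has vertex set $P^C$. For each $\ell\in L$, it has an edge from $c_\ell$ to every point of $\ell$, and an edge from one chosen point of $\ell$ to every other point of $\ell$. Thus $(G,\rho)$ is a string configuration realizing $S^C$ for every linear realization $\rho$ of $S^C$.

\section{Three lemmas on stiff sets}

Throughout this section, $\rho$ is a regular proper linear realization of $S^C$, and all sets of incidences are subsets of $I^C$. We first show that stiff sets can be glued.

\begin{lemma}\label{Glue}
If $J_1$ and $J_2$ are stiff and $|P(J_1)\cap P(J_2)|\geq2$, then $J_1\cup J_2$ is stiff.
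\end{lemma}

\begin{proof}
A redrawing of $J_1\cup J_2$ equals $a_1\rho+b_1$ on $P(J_1)$ and $a_2\rho+b_2$ on $P(J_2)$. These expressions agree at two points with different positions, so $a_1=a_2$ and $b_1=b_2$.
\end{proof}

Regularity now provides two kinds of stiff sets. The first is a cone.

\begin{lemma}\label{Cone}
Every cone $C_\ell$ is stiff.
\end{lemma}

\begin{proof}
Fix a point $p$ of $\ell$. For each point $q$ of $\ell$, let $T_q$ be the set of incidences between the points $c_\ell,p,q$ and the lines $\ell,\langle c_\ell,p\rangle,\langle c_\ell,q\rangle$. For $q\neq p$ this is a triangle, with $|T_q|=\beta(T_q)=6$, and for $q=p$ we have $|T_p|=\beta(T_p)=3$.

If $J\subseteq T_q$, then $|J|-|L(J)|$ is the number of lines occurring twice in $J$. This is at most $1$ if $|P(J)|=2$, and at most $3$ if $|P(J)|=3$. So $T_q$ is sharply independent, and regularity gives $r(T_q)=|T_q|=\beta(T_q)$. The sets $T_q$ are therefore stiff. They all involve $c_\ell$ and $p$, so their union $C_\ell$ is stiff by Lemma \ref{Glue}.
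\end{proof}

The second kind is a \textit{circuit}, that is, a minimal dependent set.

\begin{lemma}\label{Circuit}
Every circuit $J$ is stiff, and each line of $L(J)$ occurs in at least two incidences of $J$.
\end{lemma}

\begin{proof}
By regularity, some $J'\subseteq J$ with $|P(J')|\geq2$ has $|J'|>\beta(J')$. By (\ref{bound}), $J'$ is dependent, so $J'=J$. Hence $r(J)=|J|-1\geq\beta(J)$, and $J$ is stiff.

If a line $\lambda$ occurred only once in $J$, then exactly one row of $J$ would be nonzero in the column of $h_\lambda$. That row could not take part in a linear dependence, contrary to the minimality of $J$.
\end{proof}

\section{Comparing a rod configuration with its cone graph}

We prove an equality of ranks, from which the main theorem follows at once.

\begin{theorem}\label{Rank}
Let $(H,\rho)$ be a regular proper string configuration realizing $S^C$, let $G$ be any cone graph of $S$, and let $(G,\sigma)$ be a generic framework. Then
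\[
\rank R(H,\rho)=\rank R(G,\sigma).
\]
\end{theorem}

\begin{proof}
Let $K_1,\dots,K_t$ be the maximal sets $K\subseteq L$ for which $C_K$ is stiff. They cover $L$ by Lemma \ref{Cone}. They are pairwise disjoint by Lemma \ref{Glue}, since a cone involves at least two points. Put $I_i=C_{K_i}$ and $V_i=P(I_i)$. Then the sets $I_i$ partition $I^C$, and the sets $L(I_i)$ partition $L^C$.

We claim that every circuit $J$ lies in a single $I_i$. Let $K$ be the set of $\ell\in L$ such that $C_\ell$ meets $J$. By Lemma \ref{Circuit}, $J$ is stiff, and for each $\ell\in K$ it contains two incidences on one line of $C_\ell$. So $J$ shares two points with each of these cones. Gluing the cones to $J$ one at a time shows that $J\cup C_K=C_K$ is stiff. Hence $K\subseteq K_i$ for some $i$, and $J\subseteq I_i$.

Choose a basis among the rows of each $I_i$. By the claim, the union of these bases contains no circuit, so $r(I^C)=\sum_i r(I_i)=\sum_i\beta(I_i)$. Lemma \ref{Turn}, applied to the string configurations $(H,\rho)$ and $(G,\rho)$, now gives
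\begin{equation}\label{formula}
\rank R(H,\rho)=\rank R(G,\rho)=r(I^C)-|L^C|=\sum_{i=1}^t(2|V_i|-3).
\end{equation}

Finally, each edge of $G$ joins two points of a cone, so it lies in one of the induced subgraphs $G[V_i]$. Applying (\ref{graphbound}) to these subgraphs, and then (\ref{formula}), we obtain
\[
\rank R(G,\sigma)\leq\sum_{i=1}^t(2|V_i|-3)=\rank R(G,\rho).
\]
Equality holds because $\sigma$ is generic, and the theorem follows from (\ref{formula}).
\end{proof}

\begin{theorem}[Lundqvist, Stokes and \"Ohman \cite{LSO}]\label{Main}
Suppose that $S^C$ can be realized by at least one regular proper string configuration in $\mathbb{R}^2$. Then the following are equivalent:
\begin{enumerate}
\item every cone graph of $S$ is rigid in $\mathbb{R}^2$;
\item every regular proper string configuration realizing $S^C$ in $\mathbb{R}^2$ is infinitesimally rigid.
\end{enumerate}
\end{theorem}

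\begin{proof}
Condition 1 says that the right-hand side in Theorem \ref{Rank} always equals $2|P^C|-3$, and condition 2 says the same of the left-hand side. Cone graphs always exist, and a regular proper string configuration exists by assumption. So each condition implies the other.
\end{proof}

\section{An algorithmic consequence}

The pebble game of Jacobs and Hendrickson computes the generic rank of the planar rigidity matrix of a graph with $v$ vertices and $e$ edges in time $\mathcal{O}(ve)$ \cite{Pebbles}. It is used in \cite{LSO} to test rod configurations for infinitesimal rigidity. By Theorem \ref{Rank}, the same run on a cone graph also gives the dimension of the space of infinitesimal motions of every regular proper string configuration realizing $S^C$. A cone graph has $|P|+|L|$ vertices and $2|I|-|L|$ edges, so this takes time $\mathcal{O}((|P|+|L|)\,|I|)$.

\section{Concluding remarks}

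Regularity entered the proof twice: it makes the triangles in a cone stiff, and it makes circuits stiff. The choice of stars in the cone graph played no role, so no separate comparison of different cone graphs was needed.

As in \cite{LSO}, the existence of a regular proper realization is a hypothesis, and we have not investigated when it holds. The argument is also specific to the plane. In three dimensions, circuits need not be rigid even for generic frameworks of graphs \cite{GraSerSer}, so an extension would need a substitute for Lemma \ref{Circuit}.

\begin{thebibliography}{99}

\bibitem{Crapo} H. Crapo, Concurrence geometries, \textit{Adv. Math.} 54 (1984), 278--301.

\bibitem{GraSerSer} J. Graver, B. Servatius and H. Servatius, \textit{Combinatorial Rigidity}, Graduate Studies in Mathematics 2, American Mathematical Society, 1993.

\bibitem{JacJor05} B. Jackson and T. Jord\'an, Connected rigidity matroids and unique realizations of graphs, \textit{J. Combin. Theory Ser. B} 94 (2005), 1--29.

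\bibitem{JacJor08} B. Jackson and T. Jord\'an, Pin-collinear body-and-pin frameworks and the molecular conjecture, \textit{Discrete Comput. Geom.} 40 (2008), 258--278.

\bibitem{Pebbles} D. J. Jacobs and B. Hendrickson, An algorithm for two-dimensional rigidity percolation: the pebble game, \textit{J. Comput. Phys.} 137 (1997), 346--365.

\bibitem{KatTan} N. Katoh and S. Tanigawa, A proof of the molecular conjecture, \textit{Discrete Comput. Geom.} 45 (2011), 647--700.

\bibitem{Laman} G. Laman, On graphs and rigidity of plane skeletal structures, \textit{J. Engrg. Math.} 4 (1970), 331--340.

\bibitem{LovYem} L. Lov\'asz and Y. Yemini, On generic rigidity in the plane, \textit{SIAM J. Algebraic Discrete Methods} 3 (1982), 91--98.

\bibitem{LSO} S. Lundqvist, K. Stokes and L.-D. \"Ohman, When is a planar rod configuration infinitesimally rigid?, arXiv:2112.01960 (2021).

\bibitem{Maxwell} J. C. Maxwell, On the calculation of the equilibrium and stiffness of frames, \textit{Philos. Mag.} 27 (1864), 294--299.

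\bibitem{PolGei} H. Pollaczek-Geiringer, \"Uber die Gliederung ebener Fachwerke, \textit{Z. Angew. Math. Mech.} 7 (1927), 58--72.

\bibitem{TayWhi} T.-S. Tay and W. Whiteley, Recent advances in the generic rigidity of structures, \textit{Structural Topology} 9 (1984), 31--38.

\bibitem{Whiteley89} W. Whiteley, A matroid on hypergraphs, with applications in scene analysis and geometry, \textit{Discrete Comput. Geom.} 4 (1989), 75--95.

\end{thebibliography}

\end{document}
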